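\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\mC}{\mathbb{C}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\mQ}{\mathbb{Q}}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\ddc}{\mathrm{dd}^c}
\newcommand{\hM}{\widehat M}

\title[On lcK threefolds with a circle action]{On locally conformally K\"ahler threefolds with a circle action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{53C55, 32J17, 32M05, 53D20}
\keywords{locally conformally K\"ahler structure, twisted Hamiltonian, Kato manifold, contracting germ, K\"ahler reduction}

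\begin{document}

\begin{abstract}
We study compact locally conformally K\"ahler threefolds of lcK rank 1 with a non-trivial twisted Hamiltonian holomorphic circle action. We show that every such threefold is of Kato type: up to modifications, it is the space of orbits of a contracting germ on a normal complex space. When the fundamental group is infinite cyclic, the same holds for every non-trivial holomorphic circle action. This is a three-dimensional analogue, in the presence of a symmetry, of the global spherical shell theorem for surfaces.
\end{abstract}
\maketitle

\section{Introduction}

Many compact complex manifolds without K\"ahler metrics carry \emph{locally conformally K\"ahler (lcK)} metrics. The classical examples have two different origins. The Inoue surfaces \cite{in} and the Oeljeklaus--Toma manifolds \cite{ot} come from number fields. The Hopf manifolds, the lcK manifolds with potential \cite{ov} and the lcK Kato manifolds \cite{ka,br,iop} come from dynamics: they are spaces of orbits of contracting holomorphic germs. In complex dimension $2$ there are no other strict lcK manifolds up to blow-ups, by the Kodaira classification and the recent solution of the global spherical shell conjecture \cite{gss1,gss2}. No such description is available in dimension $3$, where the known classification results concern algebraic dimension $2$, \cite{apv,ovv}.

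One way to approach the problem is to assume some symmetry. For surfaces this was done by J.~Hausen \cite{ha} and by G.~Dloussky, K.~Oeljeklaus and M.~Toma \cite{dot}. F.~Madani, A.~Moroianu and M.~Pilca \cite{mmp} classified the toric strict lcK surfaces and asked whether toric strict lcK manifolds always carry toric Vaisman metrics, which was then proved by N.~Istrati \cite{is1}. For smaller tori, the convexity theorems of \cite{bgp,csy} assume that the action is of Lee type. A circle action which does not lift isometrically to the K\"ahler covering forces the existence of a potential, \cite{ovb,is2}. Twisted Hamiltonian circle actions, on the other hand, do lift isometrically, and they occur on Kato manifolds with no potential.

In this paper we determine the structure of lcK threefolds with a single such symmetry. Our main result, Theorem~\ref{main}, states that \emph{every compact lcK threefold of rank $1$ with a non-trivial holomorphic twisted Hamiltonian circle action is of Kato type}. This means that one end of its K\"ahler covering is a possibly infinite modification of a normal germ, on which the deck transformation acts as a holomorphic contraction (see Definition~\ref{kato}). Nothing is assumed about the fixed points, the zeros of the Hamiltonian or the algebraic dimension. The rank condition is automatic for strict lcK manifolds with $\mathrm b_1=1$.

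The paper is organized as follows. In Section~\ref{prel} we give a criterion for an lcK manifold to be of Kato type. In Section~\ref{circle} we show, in any dimension, that the reduction of the K\"ahler covering at a \emph{non-zero} level is a K\"ahler orbifold on which the deck transformation acts bimeromorphically, with a compact attracting set.

In Section~\ref{ends} we classify these dynamical systems for threefolds. The main point is to exclude Inoue surfaces, which we do by comparing a bound on areas with the growth of a Galois conjugate cohomology class. In Section~\ref{pos} we prove a positivity property of the line bundle given by the reduction. In Section~\ref{three} we use its sections to construct the germ.

The classification uses the global spherical shell theorem, which at present is available in preprint form, \cite{gss1,gss2}. We do not treat lcK structures of higher rank, nor the actions which lift isometrically without being twisted Hamiltonian. Neither can occur when the fundamental group is infinite cyclic (Corollary~\ref{nilp}).

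\section{Preliminaries on lcK manifolds}\label{prel}

Let $(M,J,g)$ be a compact connected lcK manifold of complex dimension $n\ge2$, with fundamental form $\Omega$ and Lee form $\theta$, so that $\di\Omega=\theta\wedge\Omega$ and $\di\theta=0$. We assume that the structure has \emph{rank} $1$, \emph{i.e.} that the periods of $\theta$ form an infinite cyclic group. Let $\hM\to M$ be the corresponding cyclic covering. On $\hM$ we write $\theta=-\di\log r^2$ with $r>0$. Then $\omega:=r^2\Omega$ is a K\"ahler form, and a generator $\gamma$ of the deck group satisfies
\[
\gamma^*\omega=\lambda\omega,\qquad r\circ\gamma=\sqrt\lambda\, r,\qquad 0<\lambda<1 .
\]
The function $r\colon\hM\to(0,\infty)$ is proper, and $\hM$ has two ends. We call $r\to0$ the \emph{inner end} and denote by $*$ a point added there.

A holomorphic germ $G\colon(V,o)\to(V,o)$ is called \emph{contracting} if its iterates converge to $o$, uniformly on a neighbourhood of $o$.

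\begin{definition}\label{kato}
We say that $M$ is of \emph{Kato type} if there exist a contracting germ $G$ of a normal complex space $(V,o)$ and a holomorphic map $\Psi\colon\cG\to V$ with the following properties.
\begin{enumerate}[label=$(\roman*)$]
\item $\cG$ is a connected open subset of a normal modification of an open subset of $\hM$. The modification is trivial near the inner end, and $\cG$ contains a neighbourhood of that end.
\item $\Psi$ extends by $*\mapsto o$ to a proper continuous map $\cG\cup\{*\}\to V$, and it is bimeromorphic over $V\setminus\{o\}$.
\item $\Psi\circ\gamma=G\circ\Psi$ near the inner end.
\end{enumerate}
\end{definition}

\begin{example}\label{ex}
If $M$ has a positive potential and $n\ge3$, then $V=\hM\cup\{*\}$ is a normal Stein space, \cite{ov}, and $G$ is an automorphism.

In Kato's construction \cite{ka}, $V$ is a ball $B$ and $G=\beta\circ\sigma$. Here $\beta\colon B_1\to B$ is a modification over the origin, and $\sigma$ embeds a neighbourhood of $\overline B$ into $B_1$, with $\sigma(0)\in\beta^{-1}(0)$. Repeating the modification gives $G^k=\beta_k\circ\sigma_k$, where $\beta_k\colon B_k\to B$ is a modification and $\sigma_k\colon B\to B_k$ is an open embedding. The space $\cG$ is obtained by repeating it indefinitely. For singular surface germs this construction is studied in \cite{ffr}.

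The Inoue surfaces with $\mathrm b_2=0$ are not of Kato type, since their cyclic coverings have no non-constant holomorphic functions near either end.
\end{example}

\begin{lemma}\label{criterion}
Let $N\subset\hM$ be a closed neighbourhood of the inner end with compact boundary, such that $r$ is bounded on $N$ and $\gamma(N)\subset N$. Let $F$ be a finite family of meromorphic functions on a neighbourhood of $N$. Assume that
\begin{enumerate}[label=$(\roman*)$]
\item $F$ is holomorphic near the inner end and tends to $0$ there;
\item $F$ is injective on a dense open set;
\item $|F|\ge c>0$ near $\partial N$, wherever $F$ is holomorphic.
\end{enumerate}
Then $M$ is of Kato type.
\end{lemma}

\begin{proof}
Choose $k$ such that $F$ is holomorphic and bounded on $\gamma^k(N)$, and set $F':=(F,F\circ\gamma,\dots,F\circ\gamma^{k-1})$, with values in $\mC^\ell$. Let $B_c\subset\mC^\ell$ be the ball of radius $c$. We normalize the closure of the graph of $F'$ in $\mathrm{int}(N)\times B_c$, and denote by $\cG$ the connected component containing the inner end.

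By $(i)$ and $(iii)$, the projection $\cG\cup\{*\}\to B_c$ is proper. By the theorems of Remmert and Remmert--Stein, its image is an irreducible $n$-dimensional analytic set $V_0$. Let $V$ be the normalization of $V_0$ and $\Psi\colon\cG\to V$ the lift of the projection. The inner end has arbitrarily small connected neighbourhoods, so $\Psi$ converges there to a single point $o$. By $(ii)$, $\Psi$ is bimeromorphic over $V\setminus\{o\}$.

The map $F'\circ\gamma$ is bounded on $\cG$, because its last block is $F\circ\gamma^k$ and the others are blocks of $F'$. By normality it descends to a holomorphic map $V\to\mC^\ell$ vanishing at $o$. On a small connected neighbourhood $V'$ of $o$, this map takes values in $B_c$, hence in $V_0$ by analytic continuation. It is generically injective, so it lifts to $G\colon V'\to V$ with $G\circ\Psi=\Psi\circ\gamma$.

Finally, $\Psi(\gamma^j(N))$ shrinks to $o$, and lies in $V'$ for $j\ge j_0$. On a connected neighbourhood of $o$ whose first $j_0$ images stay in $V'$, we obtain $G^j\circ\Psi=\Psi\circ\gamma^j$ for every $j$, by induction. Thus $G$ is contracting.
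\end{proof}

\section{Circle actions on lcK manifolds}\label{circle}

From now on $S^1$ acts effectively and holomorphically on $M$. We assume that the action is \emph{twisted Hamiltonian}: its generator $\xi$ satisfies $\xi\lrcorner\Omega=\di h-h\theta$ for some function $h$. We take for $g$ the Gauduchon metric. By \cite[Lemma 3.6 and Propositions 3.8, 4.4]{mmp}, the action lifts to $\hM$, commutes with $\gamma$, and preserves $\omega$ and $r$. Since $M$ is compact, it extends to a holomorphic action of $\mC^*$.

The function $\mu:=\pm r^2h$ is a Hamiltonian with respect to $\omega$, and
\[
\mu\circ\gamma=\lambda\mu .
\]
We choose the sign so that the action $\Phi_s$ of $e^s\in\mC^*$ is the gradient flow of $\mu$. Gradients and lengths on $\hM$ always refer to $\omega$. The letter $C$ denotes positive constants which may change from line to line.

\begin{lemma}\label{length}
We have $|\mu|\le Cr^2$, and there is $\varepsilon_0>0$ such that $|\mu|\le C|\nabla\mu|^2$ on $\{|\mu|\le\varepsilon_0r^2\}$. Along any flow segment contained in $\{|\mu|\le a\}$, the function $r$ changes by at most $C\sqrt a$.
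\end{lemma}

\begin{proof}
The first two inequalities are $\gamma$-invariant. They follow from the compactness of $M$ and the fact that $\mu$ is a Morse--Bott function. On $\{0<|\mu|\le\varepsilon_0r^2\}$ the speed of the flow thus satisfies
\begin{equation}\label{speed}
|\nabla\mu|\le C\Big|\frac{\di}{\di s}\sqrt{|\mu|}\Big| .
\end{equation}
Since $|\di r|$ is bounded and $\mu$ is monotone along the flow, $\max(r,\sqrt{a/\varepsilon_0})$ changes by at most $C\sqrt a$ on the segment.
\end{proof}

The non-zero critical values of $\mu$ form finitely many geometric progressions of ratio $\lambda$, and the critical set at each of these levels is compact. After inverting the action and rescaling $\omega$ if necessary, we assume that $\mu$ takes positive values and that $\pm1$ are not critical values.

For $t\in\mu(\hM)$ we set $U_t:=\mC^*\cdot\mu^{-1}(t)$ and
\[
\psi_t(x):=\inf_{s\in\mR}\int_0^s\big(\mu(\Phi_{s'}x)-t\big)\,\di s' .
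\]
The next lemma is an application of Kiselman's minimum principle \cite{ki}, a familiar tool in K\"ahler reduction. We write $\ddc=2i\partial\bar\partial$.

\begin{lemma}\label{dense}
The function $\psi_t$ is $\omega$-plurisubharmonic, non-positive and concave in $t$, and it vanishes on $\mu^{-1}(t)$. If $t\ne0$ is a regular value, then $U_t$ is open and its complement is $\{\psi_t=-\infty\}$. In particular, $U_t$ is connected and dense, and bounded holomorphic functions extend across its complement.
\end{lemma}

\begin{proof}
The pull-back of $\omega$ by $\hM\times\mC\to\hM$, $(x,\zeta)\mapsto e^\zeta x$, is $\omega+\ddc u$, where $u(x,\zeta)=\int_0^{\mathrm{Re}\,\zeta}\mu(\Phi_sx)\,\di s$. By the minimum principle, $\psi_t$ is $\omega$-plurisubharmonic or identically $-\infty$. Since $u$ is convex in $\mathrm{Re}\,\zeta$, $\psi_t$ vanishes on $\mu^{-1}(t)$ and is finite on $U_t$. Its sign and its concavity in $t$ are clear.

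Let $t\neq 0$ be regular. Then $U_t$ is open by transversality. If $x\notin U_t$ and $\psi_t(x)>-\infty$, then $\mu(\Phi_sx)$ tends to $t$ as $s\to+\infty$ or as $s\to-\infty$. By Lemma~\ref{length}, this half-orbit is relatively compact. It therefore accumulates at a critical point of level $t$, a contradiction.
\end{proof}

For a regular value $t>0$, the quotient $X_t:=U_t/\mC^*=\mu^{-1}(t)/S^1$ is thus a connected K\"ahler orbifold, on which $r$ is an exhaustion function. If $q_t\colon U_t\to X_t$ is the projection, the reduced form $\omega_t$ satisfies
\begin{equation}\label{reduced}
q_t^*\omega_t=\omega+\ddc\psi_t .
\end{equation}
A function $z$ has \emph{weight} $m$ if $z(\zeta x)=\zeta^mz(x)$ for $\zeta\in\mC^*$. For $m$ sufficiently divisible, the holomorphic functions of weight $m$ on invariant open subsets of $U_t$ are the local sections of a line bundle $mL_t$. This defines a $\mQ$-line bundle $L_t$ on $X_t$. If $s_t(x)$ is the time at which the orbit of $x$ reaches the level $t$, then
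\begin{equation}\label{norm}
\|z\|_t:=|z|\,e^{ms_t}
\end{equation}
defines a Hermitian metric on $mL_t$. We set $A_t:=[\omega_t]/2\pi$, and use the same notation for $L_t$ and its first Chern class.

The following is the usual description of wall-crossing, \cite{dh,gs}. Here Lemma~\ref{length} replaces the properness of $\mu$.

\begin{lemma}\label{wall}
Let $0<\tau<t$ be regular values. The orbits meeting both levels define a proper bimeromorphic map $X_\tau\dashrightarrow X_t$, which is an isomorphism outside compact sets. On a common resolution $Y$ of the spaces $X_\sigma$, for $\sigma\in[\tau,t]$ regular, the following assertions hold:
\begin{enumerate}[label=$(\roman*)$]
\item $L_\tau=L_t+E_{\tau,t}$, where $E_{\tau,t}$ is an effective $\mQ$-divisor. Its support is compact, and consists of the points which do not lie over an orbit meeting both levels.
\item $A_t=A_\tau+\int_\tau^tL_\sigma\,\di\sigma$ in $H^2(Y,\mR)$.
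\end{enumerate}
\end{lemma}

\begin{proof}
On an interval of regular values, $U_\sigma$ does not depend on $\sigma$, by Lemma~\ref{length}. There $(ii)$ follows from \eqref{reduced}, \eqref{norm} and $\partial_\sigma\psi_\sigma=-s_\sigma$.

Let $c>0$ be a critical value. We use the following facts from \cite{hl,hhl,sj}. The set of points whose orbit closure meets $\mu^{-1}(c)$ is open and has a normal analytic quotient $X_c\simeq\mu^{-1}(c)/S^1$. On this set, $\omega+\ddc\psi_c$ is the pull-back of a K\"ahler form on $X_c$ with continuous local potentials. Around a fixed point of level $c$, the quotient map is that of the linear isotropy representation.

By Lemma~\ref{length}, for $\sigma$ close to $c$ this open set contains $U_\sigma$, and $X_\sigma\to X_c$ is proper. In the linear model it is the $\mathrm{Proj}$ of the algebra of functions of non-negative, respectively non-positive, weight. It is an isomorphism outside the image of the compact critical set. It is bimeromorphic, because generic orbits cross the level $c$ by Lemma~\ref{dense}. The local generators of $mL_\sigma$ on the two sides differ by invariant Laurent monomials, and the two limits of $A_\sigma$ are pulled back from the same class on $X_c$. This proves $(ii)$, and shows that $L_\tau-L_t$ is a compactly supported $\mQ$-divisor.

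Finally, $\|z\|_t/\|z\|_\tau=e^{m(s_t-s_\tau)}$ is at least $1$, and is locally bounded exactly over the orbits which meet both levels. This gives $(i)$.
\end{proof}

We write $X:=X_1$. The map $\gamma$ induces isomorphisms $X_t\to X_{\lambda t}$, which preserve the line bundles and multiply the K\"ahler forms by $\lambda$. Together with Lemma~\ref{wall}, this shows that its action on generic orbits is a proper bimeromorphic map $f\colon X\dashrightarrow X$, which is an isomorphism outside compact sets. At generic points we have, for $k\ge0$,
\begin{equation}\label{trap}
r\circ f^k\le\lambda^{k/2}r+C_0,\qquad (f^{-k})^*\omega_1=\lambda^{-k}\omega_{\lambda^k},
\end{equation}
where $C_0$ does not depend on $k$. The inequality follows by iterating Lemma~\ref{length}.

\section{The reduced surface}\label{ends}

We now assume $n=3$ and classify the pairs $(X,f)$. We denote by $\widetilde X$ the minimal resolution of $X$.

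By Lemma~\ref{length}, for small $\varepsilon>0$ the function $\mu/r^2$ has positive derivative along the flow on $\{0<\mu\le\varepsilon r^2\}$. Hence $\widehat Z:=\{\mu=\varepsilon r^2\}/S^1$ is a complex orbifold, and $Z:=\widehat Z/\langle\gamma\rangle$ is compact, possibly empty or disconnected. By \eqref{speed}, a backward orbit starting on $\{\mu=\varepsilon r^2\}$ reaches $\mu^{-1}(0)$, or converges to a critical point on it, within length $C\sqrt\varepsilon\,r$.

The flow therefore identifies the complement of a compact set in $X$ with a neighbourhood of the ends $r\to\infty$ of $\widehat Z$, and it conjugates $f$ to $\gamma$. Since $X$ is connected, no component of $\widehat Z$ is compact. So $X$ has finitely many ends, one for each component of $\widehat Z$.

Some of these components may be weighted projective bundles over manifolds of local minima of $\mu$ at level $0$. We call an end \emph{ruled} if it lies in this way over a curve, and \emph{conical} otherwise. On the component corresponding to a conical end, the generic backward orbit either meets $\mu^{-1}(0)$ transversally or converges to a fixed surface. In both cases, outside an invariant nowhere dense analytic set, $\omega_t$ converges smoothly as $t\to0$ to a K\"ahler form $\omega_0$.

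In the next two lemmas we fix a conical end. Replacing $\gamma$ by a power, we assume that all ends are preserved, and we denote by $Z_0$ the corresponding component of $Z$.

Let $D\subset\widehat Z_0$ be a connected, smoothly bounded domain which meets $\gamma^{-1}D$ and is relatively compact in the smooth part of the above open set. It can be chosen to avoid the preimage of any given curve of $Z_0$. By \eqref{trap}, for every smooth function $u$ and all large $k$,
\begin{equation}\label{energy}
\int_{\gamma^{-k}D}\di u\wedge\di^cu\wedge\omega_1\ \ge\ C^{-1}\lambda^{-k}\,\|\di(u\circ\gamma^{-k})\|^2_{L^2(D)} .
\end{equation}

\begin{lemma}\label{nonpar}
On a neighbourhood of a conical end of $\widetilde X$, there is no plurisubharmonic function $v<0$ with the following properties: $v$ tends to $-\infty$ along the end, is proper over $(-\infty,0)$, is smooth where finite, and has poles only over a curve of $Z_0$.
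\end{lemma}

\begin{proof}
Assume that $v$ exists, and let $\nu$ be the image under $v$ of the measure $\di v\wedge\di^cv\wedge\omega_1$. For every test function $\eta\ge0$ on $(-\infty,0)$, Stokes' formula gives
\[
\int\eta'\,\di\nu=-\int\eta(v)\,\ddc v\wedge\omega_1\le0 .
\]
So $\nu$ has a non-decreasing density, and $u:=\log(-v)$ has finite energy on $\{v<-1\}$.

Let $u_k$ be the mean value of $u\circ\gamma^{-k}$ on $D$. By \eqref{energy} and the Poincar\'e inequality, $\sum\lambda^{-k}|u_{k+1}-u_k|^2$ is finite. Hence $u_k$ is bounded, although $u$ tends to $+\infty$.
\end{proof}

\begin{lemma}\label{inoue}
$Z_0$ is not bimeromorphic to an Inoue surface with $\mathrm b_2=0$.
\end{lemma}

\begin{proof}
Assume that it is, and let $\widehat I$ be the cyclic covering of the Inoue surface. By \cite{in}, $\widehat I$ contains no rational curves and has finitely generated homology. It also carries a proper pluriharmonic submersion $y\colon\widehat I\to(0,\infty)$ with $y\circ\gamma=\alpha y$, $\alpha\ne1$. By Lemma~\ref{nonpar}, $y$ tends to $0$ along our end, so $\alpha>1$.

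{\bf Step 1.} We claim that $\lambda^{-1}\le\alpha$. The flux of $\di^cy\wedge\omega_1$ through the level sets of $y$ is constant, so the energy of $y$ on $\{y<a\}$ is proportional to $a$. Then \eqref{energy} gives $\lambda^{-k}\alpha^{-2k}\le C\alpha^{-k}$ for large $k$, which proves the claim.

{\bf Step 2.} We extend $y$ to $X$. Fix a small $c>0$, and let $y_0$ be equal to $\min(y,c)$ on the end and to $c$ elsewhere. The functions $y_k:=\alpha^ky_0\circ f^{-k}$ are continuous and plurisuperharmonic on the graph of $f^{-k}$. They are constant on its compact connected fibres over $X$, so they descend to $X$. Moreover, $\min(y_{k+1},\alpha^kc)=y_k$.

Their limit is a continuous plurisuperharmonic function $y\colon X\to(0,\infty]$ with $y\circ f=\alpha y$. The closed pluripolar set $P:=\{y=\infty\}$ is non-empty, since forward orbits of $f$ are relatively compact by \eqref{trap}. The map from the end to $\widehat I$ extends by equivariance to a meromorphic map $\iota\colon X\setminus P\to\widehat I$. It is holomorphic, because $X$ has quotient singularities and $\widehat I$ has no rational curves.

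Take a bidisc $\Delta\times\Delta'\subset U_1$ transversal to the orbits and centred over a point of $P$. We can arrange that $\partial\Delta\times\overline{\Delta'}$ does not meet the preimage of $P$, since a closed polar subset of $\mC$ misses almost every circle with a given centre. We pull back $y$ and $\iota$ to the bidisc. The loops $\iota(\partial\Delta\times\{b\})$ all define the same class $e\in H_1(\widehat I,\mZ)$. On the central disc, $y$ is superharmonic and has a pole, so
\[
\varphi:=-\int_e\di^cy>0 .
\]

{\bf Step 3.} The class of $\di^cy$ is an eigenvector of $\gamma^*$ on $H^1(\widehat I,\mR)$, with eigenvalue $\alpha$. Hence $\alpha$ is an algebraic unit, and it has a Galois conjugate $\alpha'$ with $|\alpha'|<1$. The integral class $e$ pairs non-trivially with the $\alpha$-eigenspace, and therefore also with the $\alpha'$-eigenspace. By the Wang sequence, there is a closed complex $1$-form $\vartheta$ on $\widehat I$ such that
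\[
\gamma^*\vartheta=\alpha'\vartheta,\qquad \kappa:=\Big|\int_e\vartheta\Big|>0 .
\]

On each disc $\Delta\times\{b\}$, and for every large regular value $a$, the curve $\{y=a\}$ is homologous to the boundary in the complement of the poles. On this curve the integral of $|\di y|$ is $\varphi$, and that of $|\iota^*\vartheta|$ is at least $\kappa$. Let $T_k:=\{\alpha^{k-1}c\le y\le\alpha^kc\}$. The Cauchy--Schwarz inequality and the coarea formula give, for large $k$,
\begin{equation}\label{lower}
\int_{T_k\cap(\Delta\times\{b\})}|\iota^*\vartheta|^2\ \ge\ \frac{\kappa^2}{\varphi}\,(\alpha^k-\alpha^{k-1})\,c .
\end{equation}

On the other hand, $f^{-k}$ maps $T_k$ into the compact subset $T_0$ of the end, on which $\iota^*\vartheta$ is bounded with respect to $\omega_1$. By \eqref{reduced} and \eqref{trap}, for almost every $b$ the left hand side of \eqref{lower} is at most
\[
C|\alpha'|^{2k}\lambda^{-k}\int_{\Delta\times\{b\}}(\omega+\ddc\psi_{\lambda^k}) .
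\]
By concavity, $\min(\psi_0,\psi_1)\le\psi_{\lambda^k}\le0$. The polar set of $\psi_0$ is $\mC^*$-invariant, so $\psi_0$ is integrable on the bidisc. Thus the currents $\omega+\ddc\psi_{\lambda^k}$ have bounded mass there. Integrating with respect to $b$ and using Step 1, we get $\alpha^k\le C|\alpha'|^{2k}\alpha^k$ for all large $k$, which is impossible.
\end{proof}

\begin{proposition}\label{class}
One of the following two cases holds.
\begin{enumerate}[label=$(\mathrm{\Alph*})$]
\item There are a normal Stein space $S$, a proper holomorphic surjection $\pi\colon X\to S$ with connected fibres, and an automorphism $f_S$ of $S$ such that $\pi\circ f=f_S\circ\pi$. The iterates of $f_S$ converge to a point $o$, uniformly on compact sets. The space $S$ is a point, the line $\mC$, or a surface.
\item There is a two-dimensional Kato germ $K=\beta\circ\sigma\colon B\to B$, as in Example~\ref{ex} and with $\beta$ non-trivial, with the following property. Every compact subset of $\widetilde X$ lies in a relatively compact domain $W$ with $f(W)\subset W$, for which there is a proper modification $\pi\colon W\to B$ satisfying $\pi\circ f=K\circ\pi$.
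\end{enumerate}
\end{proposition}

\begin{proof}
If $X$ is compact, we take for $S$ a point. Otherwise we first examine a conical end, if there is one.

Suppose that the class in $H^1$ which defines the covering $\widehat Z_0\to Z_0$ is the real part of a closed holomorphic form. Then its primitive, with the appropriate sign, contradicts Lemma~\ref{nonpar}. In particular, a resolution of $Z_0$ is non-K\"ahlerian. We apply to its minimal model the Kodaira classification \cite{bhpv}, Bogomolov's theorem \cite{te}, and the global spherical shell theorem \cite{gss1,gss2}, which states that every minimal class VII surface with $\mathrm b_2>0$ contains a global spherical shell. By Lemma~\ref{inoue}, the minimal model is an elliptic surface, a Hopf surface or a Kato surface.

In the first two cases, its cyclic covering is $S\setminus\{o\}$, where $S$ is a normal Stein surface on which the deck group is generated by a contracting automorphism. This is clear for Hopf surfaces. The other elliptic surfaces are Vaisman, \cite{be}. On these, every class which is not the real part of a closed holomorphic form is, up to sign, the Lee class of a Vaisman metric, \cite{ts}. The covering is then the K\"ahler cone over a compact Sasakian manifold, whose completion is a normal affine surface, \cite{vc}.

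In the third case, one side of a spherical shell in the cyclic covering is an infinite blow-up of the ball $B$.

Our end is not the one which converges to $o\in S$, respectively to $0\in B$. Otherwise, the logarithm of the norm of a local embedding at that point would contradict Lemma~\ref{nonpar}. Therefore each conical end of $\widetilde X$ can be cut off, arbitrarily far out, by a hypersurface which is strongly pseudoconvex as seen from the compact side.

Each ruled end can be cut along circles in its base which avoid the singular fibres, and closed up by gluing copies of the product of $\mP^1$ with a disc. We now distinguish two cases.

{\bf 1) There is a conical end.} After these operations we obtain a strongly pseudoconvex surface. It has connected boundary and only finitely many compact curves. Hence there are no ruled ends and exactly one conical end, and the above discussion applies to $\gamma$ itself. By the Hartogs theorem, the map to $S$, respectively to $\mC^2$, defined near the boundary extends inside as a proper modification. The equivariance holds near the boundary, and thus everywhere. This gives (A) with $\dim S=2$, respectively (B).

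{\bf 2) All ends are ruled.} We obtain a compact surface containing a smooth rational curve of self-intersection $0$. This curve is a fibre of a ruling, \cite[V.4]{bhpv}. So $X$ fibres properly over an open Riemann surface $S$. Every compact curve of $X$ lies in a fibre, hence $f$ induces an automorphism $f_S$. By \eqref{trap}, its iterates eventually send every compact set into a fixed relatively compact domain. By the Schwarz lemma they converge to an attracting fixed point. Its basin is $S$, so $S\simeq\mC$.
\end{proof}

\section{Positivity of the reduced line bundle}\label{pos}

In case (A) the line bundle $L_1$ need not be ample on $\pi^{-1}(o)$. We show that there is nevertheless an ample class between $L_1$ and some $L_\tau$. The map $\pi$ induces proper holomorphic maps $\pi_t\colon X_t\to S$ for all regular values $t>0$.

\begin{proposition}\label{ample}
In case $(\mathrm A)$, there exist $\tau=\lambda^k\le1$ and an effective $\mQ$-divisor $E$ on $X_\tau$, supported over $o$, such that $L_\tau-E$ is ample on $\pi_\tau^{-1}(o)$ and $E\le E_{\tau,1}$ on a common resolution.
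\end{proposition}

\begin{proof}
We set $D_t:=A_t-tL_t$. By Lemma~\ref{wall},
\begin{equation}\label{defect}
D_t=A_\tau-\tau L_t+\int_\tau^tE_{\sigma,t}\,\di\sigma .
\end{equation}
If $D_1$ is numerically trivial on $\pi^{-1}(o)$, then $L_1$ is ample there, and we can take $\tau=1$ and $E=0$. We prove this numerical triviality in all cases but the last.

{\bf Case a)} $S$ is a point. We push \eqref{defect} forward to $X_t$ and let $\tau\to0$. This shows that $D_t$ is pseudo-effective. The function $A_t^2/t^2$ extends continuously across the critical values and is invariant under $t\mapsto\lambda t$. Its derivative is $-2A_t\cdot D_t/t^3\le0$, so it is constant. Hence $A_1\cdot D_1=0$, and $D_1=0$.

{\bf Case b)} $S$ is a surface. Let $H_t$ be the real vector space spanned by the curves in $\pi_t^{-1}(o)$. The intersection form is negative definite on $H_t$ and defines a norm. For a class $A$ on $X_t$, let $A^\flat\in H_t$ be the divisor which has the same intersection numbers with these curves. The same construction applies to resolutions. It commutes with pull-back, which is isometric, and with push-forward, which is the orthogonal projection.

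The function $(A_t^\flat)^2/t^2$ is again continuous and invariant under $t\mapsto\lambda t$. In particular, $A_\tau^\flat$ has norm $O(\tau)$. Letting $\tau\to0$ in \eqref{defect}, we find that $D_t^\flat$ is effective. The derivative $-2A_t\cdot D_t^\flat/t^3$ of our periodic function is thus non-positive, so it vanishes. Since $A_t$ is positive on curves, $D^\flat_t=0$.

In the remaining cases $S=\mC$, and we denote by $\mathcal F$ the fibre over $o$, considered as a divisor. The divisors $E_{\tau,t}$ have compact support, so they lie in fibres. Hence $L_t\cdot\mathcal F$ is constant. The function $A_t\cdot\mathcal F$ is then affine in $t$, and it is multiplied by $\lambda$ under $t\mapsto\lambda t$. It follows that
\begin{equation}\label{fibre}
D_t\cdot\mathcal F=0 .
\end{equation}

{\bf Case c)} $S=\mC$, and for every regular $t>1$ some orbit over $o$ meets both levels $1$ and $t$. These orbits form a decreasing family of non-empty Zariski open subsets of $\pi^{-1}(o)$. Hence one component $\Gamma$ of $\pi^{-1}(o)$ meets all of them. It is not contracted in any $X_t$ with $t>1$, and it does not occur in any $E_{1,t}$.

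All strict transforms $f^k(\Gamma)$, $k\ge0$, are therefore components of $\pi^{-1}(o)$. There are finitely many of these, so $f^p(\Gamma)=\Gamma$ for some $p>0$. Applying powers of $\gamma^p$, we see that $\Gamma$ is a curve in every $X_t$, and that it occurs in no $E_{\tau,t}$.

Let now $H_t$ be spanned by the components of $\pi_t^{-1}(o)$ other than $\Gamma$. The intersection form is negative definite on $H_t$, and the argument of Case b) applies with $\lambda^p$ instead of $\lambda$. Thus $D_1$ has degree zero on these components, and also on $\Gamma$ by \eqref{fibre}.

{\bf Case d)} $S=\mC$, and for some $p>0$ no orbit over $o$ meets both levels $1$ and $\lambda^{-p}$. By Lemma~\ref{wall}, $E_{1,\lambda^{-p}}\ge\delta\mathcal F$ for some $\delta>0$. Adding the translates of this inequality under powers of $\gamma^p$ gives $E_{\lambda^{jp},1}\ge j\delta\mathcal F$ for all $j\ge1$.

By \eqref{fibre}, $D_1$ is numerically equivalent on $\pi^{-1}(o)$ to a real divisor supported on this fibre. We approximate its negative by a rational divisor and add a multiple of $\mathcal F$. This gives an effective $\mQ$-divisor $E'$ such that $L_1-E'$ is ample on the fibre. Choose $j$ with $E'\le j\delta\mathcal F$. Then $\tau:=\lambda^{jp}$ and the image $E$ of $E'$ under $\gamma^{jp}\colon X_1\to X_\tau$ have the required properties.
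\end{proof}

\section{LcK threefolds with a circle action}\label{three}

We can now prove the main result.

\begin{theorem}\label{main}
Every compact lcK threefold of rank $1$ with a non-trivial holomorphic twisted Hamiltonian circle action is of Kato type. Moreover, the circle acts on the germ $(V,o)$, and the maps $\Psi$ and $G$ are equivariant.
\end{theorem}

\begin{proof}
We may assume that the action is effective. For large $R$ we set
\[
N:=\{|\mu|\le1,\ r\le R\}.
\]
This set satisfies the hypotheses of Lemma~\ref{criterion}, and the sets $\gamma^j(N)$ form a basis of neighbourhoods of the inner end. By Lemma~\ref{length}, $q_1(N\cap U_1)$ is relatively compact in a set $X':=X\cap\{r<R+C\}$.

We start with two remarks. First, let $z$ be a holomorphic function of weight $m\ge0$ on $q_1^{-1}(X')$. Since $s_1\ge0$ on $\{\mu\le1\}$, formula \eqref{norm} shows that $z$ is bounded there, locally near $N$. By Lemma~\ref{dense}, it extends holomorphically to a neighbourhood of $N$. Quotients of such functions are thus meromorphic near $N$.

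Second, $\log r$ changes at bounded speed along the flow, and $r$ is bounded below on each non-zero level of $\mu$. Hence, for fixed $\tau>0$,
\begin{equation}\label{time}
s_\tau(x)\to+\infty\quad\text{as }x\in U_\tau\text{ tends to the inner end}.
\end{equation}

\noindent{\bf Claim.} For every sufficiently large $R$, there is a finite family $F^+$ of meromorphic functions near $N$, each of some weight, which satisfies conditions $(i)$ and $(ii)$ of Lemma~\ref{criterion}, and satisfies condition $(iii)$ near $N\cap\{\mu=1\}$ and near $N\cap\{r=R\}$.

\noindent{\it Proof of the Claim.} It is enough to check the bounds on a dense set of orbits. We treat separately the two cases of Proposition~\ref{class}.

{\bf Case (A).} Take $\tau$ and $E$ as in Proposition~\ref{ample}. Let $u=(u_1,\dots,u_p)$ be holomorphic functions on $S$ which vanish at $o$ and separate the points of the closure of $\pi(X')$.

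Since $S$ is Stein, for $m$ large and divisible there are sections $z_0,\dots,z_l$ of $m(L_\tau-E)$ on $X_\tau$ which define a relative projective embedding over a neighbourhood of $o$. We twist the coherent sheaf of functions of weight $1$ by a high power of this bundle. This gives in addition a non-zero holomorphic function $z'$ on $U_\tau$, whose weight is positive and congruent to $1$ modulo $m$. We set
\[
F^+:=(u\circ\pi\circ q_1,\,z_0,\dots,z_l,\,z') .
\]
If $\tau=1$, these functions are holomorphic on $U_1$. If $\tau<1$, then $S=\mC$ and their poles on $X$ lie in finitely many fibres, so they become holomorphic after multiplication by a function on $S$. In both cases $F^+$ is meromorphic near $N$.

The functions $u$ and the ratios of the $z_j$ separate generic orbits, and $z_0$ and $z'$ separate the points of such an orbit. This proves $(ii)$.

On $\gamma^j(N)$, the map $\pi\circ q_1$ takes values in $f_S^j(\pi(X'))$, which shrinks to $o$. The norms $\|z_j\|_\tau$ and $\|z'\|_\tau$ are bounded on $N$. Together with \eqref{norm} and \eqref{time}, this proves $(i)$.

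On a common resolution we have $L_\tau-E=L_1+(E_{\tau,1}-E)$, with $E_{\tau,1}-E\ge0$. Since the $z_j$ generate $m(L_\tau-E)$ over $o$, the function $\max_j\|z_j\|_1$ is bounded below over a neighbourhood of $o$. Outside this neighbourhood, $|u|$ is bounded below. This proves $(iii)$ near the level $1$.

Finally, by Lemma~\ref{length}, $q_1$ sends the points near $N\cap\{r=R\}$ into $\{r\ge R-C\}$. For large $R$ this set is disjoint from the compact set $\pi^{-1}(o)$, so $|u|$ is bounded below there too.

{\bf Case (B).} Choose $\pi\colon W\to B$ such that the preimage of $X'$ is relatively compact in $W$. We shrink $B$ slightly when needed, without mention. Write $K^k=\beta_k\circ\sigma_k$ as in Example~\ref{ex}.

The points $p_k:=\sigma_k(0)\in B_k$ form an infinite sequence of infinitely near points. A meromorphic map from a smooth surface has only finitely many infinitely near base points over a given point. Hence $\pi^{-1}\circ\beta_k$ is holomorphic at $p_k$ for all large $k$. We fix such a $k$, for which moreover $\lambda^{k/2}\sup_Wr\le1$, and we denote by $w_0\in W$ the image of $p_k$.

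The modification $\beta_k$ is projective. An affine chart around $p_k$ thus provides meromorphic functions $u=(u_1,\dots,u_p)$ on $B$, including the coordinates, with two properties. They are holomorphic and vanish at $p_k$, and $u(b)\to0$ implies that $\beta_k^{-1}(b)\to p_k$.

The modification $\pi$ is projective as well. So, for a suitable $m>0$, the line bundle $mL_1$ has a meromorphic section $z$ on $W$ which is holomorphic and non-zero at $w_0$. It is the quotient of a holomorphic section by a holomorphic function on $B$. By Cartan's Theorem A, applied to the direct image on $B$ of the sheaf of functions of weight $1$, there is also a non-zero holomorphic function $z'$ of weight $1$ over $X'$. The family
\[
F^+:=(u\circ\pi\circ q_1,\,z,\,z')
\]
is meromorphic near $N$ and satisfies $(ii)$.

Let $x$ be a generic point of $\gamma^j(N)$. Then $\pi(q_1x)=K^k(b)$ with $b\in K^{j-k}(B)$, and $b$ tends uniformly to $0$ as $j\to\infty$. Hence $u(\pi(q_1x))\to0$ and $q_1x\to w_0$. The norms $\|z\|_1$ and $\|z'\|_1$ therefore stay bounded, and $(i)$ follows from \eqref{norm} and \eqref{time}.

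Now let $w\in W$ be a generic point with $|u(\pi(w))|<c$, where $c$ is small. Then $\pi(w)=K^k(b)$ with $b$ close to $0$. This has two consequences. First, $w$ is close to $w_0$, so $\|z\|_1$ is bounded below at $w$. This proves $(iii)$ near the level $1$. Second, $w\in f^k(W)$, so $r(w)\le1+C_0$ by \eqref{trap}. For large $R$, Lemma~\ref{length} shows that $w$ is not the image of a point near $N\cap\{r=R\}$. So $|u\circ\pi\circ q_1|\ge c$ there. This proves the claim. \hfill$\checkmark$

If $\mu\ge0$ on $\hM$, then $\partial N$ consists of the two sets in the claim, and we take $F:=F^+$. Otherwise we apply the claim also to the inverse action, whose Hamiltonian is $-\mu$. We obtain a family $F^-$ which is bounded below near the level $-1$, and we take $F:=(F^+,F^-)$.

In both cases Lemma~\ref{criterion} shows that $M$ is of Kato type. The set $N$ is $S^1$-invariant and each component of $F$ has a weight, so the construction is equivariant.
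\end{proof}

For small fundamental groups, neither the rank condition nor the Hamiltonian condition has to be assumed.

\begin{corollary}\label{nilp}
Let $M$ be a compact strict lcK threefold whose fundamental group is infinite cyclic, or more generally virtually nilpotent with $\mathrm b_1(M)=1$. If $M$ admits a non-trivial holomorphic circle action, then it is of Kato type.
\end{corollary}

\begin{proof}
Every strict lcK structure on $M$ has rank $1$. By averaging, we may assume that the lcK metric is invariant, \cite{ovb}. Then $\theta(\xi)$ is constant. If it is non-zero, $M$ carries an lcK metric with positive potential, \cite{ovb,is2}, and Example~\ref{ex} applies.

Otherwise $\xi\lrcorner\omega$ is closed. Let $\mu$ be a primitive on the universal covering. The deck transformations change $\mu$ by orientation-preserving affine maps of $\mR$, which are not all translations. A virtually nilpotent group of such maps contains no non-trivial translation, so it is abelian and fixes a point. After subtracting this constant from $\mu$, the function $\mu/r^2$ descends to $M$. The action is thus twisted Hamiltonian, and Theorem~\ref{main} applies.
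\end{proof}

Section~\ref{circle} holds in every dimension, but the passage from $(X,f)$ to a germ uses the classification of surfaces. We do not know for which higher-dimensional reductions such a passage is possible.

\end{document}
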